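\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage[english]{babel}
\usepackage{bm,amsmath,amssymb}
\newcommand{\Wi}{\mathit{Wi}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}
\title{Conformation hysteresis and critical slowdown of polymers in random flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The relaxation of a polymer with conformation-dependent drag is studied
analytically in incompressible random flows, with or without time
correlations. We prove that conformation hysteresis, hitherto considered
absent from such flows, does occur for long chains. In $d$ dimensions,
incompressibility makes the lifetime of the stretched state grow as the
$d$th power of the drag ratio. The coil--stretch transition then becomes
discontinuous and moves below its usual threshold. For the drag of a
slender molecule of extensibility $b$, the relaxation time reaches
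$b^{3/2}$ up to logarithms, and the stretched state cannot last longer
than $b^{3/2}$. At fixed drag ratio the slowdown instead forms a
Lorentzian peak of height proportional to $(\ln b)^2$, whose constants we
determine.
\end{abstract}
\maketitle

The time that a polymer takes to adapt to a flow decides whether its
extension is a function of the flow strength or depends on its history.
Near the coil--stretch transition~\cite{DG} this time can greatly exceed
the Zimm time~$\tau$. In elongational flows, the growth of the drag with
the extension~\cite{DG,HT} places an activation barrier between the coiled
and the stretched state. Both the resulting hysteresis~\cite{Sch} and the
slowdown~\cite{GS} have been observed. For random flows, Balkovsky, Fouxon,
and Lebedev, and Chertkov located the transition and showed that the
distribution of extensions has a power-law range~\cite{BFL}. The relaxation
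time was then studied in the short-correlated Batchelor--Kraichnan
flow~\cite{Kr}. It diverges at the transition for a Hookean
dumbbell~\cite{CMV}. For a finitely extensible one it has a peak, which was
obtained by solving a transcendental equation numerically~\cite{MV}.

Celani, Puliafito, and Vincenzi included the conformation-dependent
drag~\cite{CPV}. They found numerically that it amplifies the peak, but that
for common polymers the barrier does not exceed the thermal energy. They
concluded that random flows show no hysteresis. Simulations of turbulence
have since confirmed the slowdown~\cite{WG,PPV} and shown that hydrodynamic
interactions delay the migration between the two states~\cite{GVPP}.
Bimodal distributions have also been found in long-correlated
flows~\cite{MuV}. Hysteresis is nevertheless still held to be
absent~\cite{PPV,GVPP}. To our knowledge, no asymptotic law is available
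for the growth of the peak with the chain length or the drag ratio, even in
the Batchelor--Kraichnan flow.

In this Letter we derive such laws for a class of random flows that may be
anisotropic, non-Gaussian, and correlated in time. They show that the
conclusion of Ref.~\cite{CPV} does not extend to long chains. Hysteresis
appears, and its duration is a power of the drag ratio whose exponent is
the space dimension. The mechanism is that a stretched polymer behaves
almost as a material line, and an incompressible flow shortens such a line
by a large factor~$\zeta$ with a probability of order~$\zeta^{-d}$. This
property of line elements goes back to Zel'dovich \textit{et
al.}~\cite{Zel} and to Baxendale and Stroock~\cite{BS}, from whom we borrow
the construction of test functions.

We adopt the dumbbell model of Ref.~\cite{CPV} in dimension $d\ge2$.
Lengths are measured in units of the equilibrium size, so that the contour
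length is $L=\sqrt b$. The density of the end-to-end vector obeys
\begin{equation}\label{eq:model}
\partial_t\Psi=-\nabla\cdot\Big[\bm\kappa(t)\cdot\bm R\,\Psi
-w\bm R\,\Psi-\frac{\nabla\Psi}{2\tau\nu}\Big],
\end{equation}
with $w=f/(2\tau\nu)$ and no flux at $R=L$. In terms of $r=R/L$, the force
is given by the Warner law $f=1/(1-r^2)$ or by the Marko--Siggia law
$f=2/3+(2-r)/[6(1-r)^2]$. The drag is $\nu=1+(\zeta-1)r$, where
$\zeta\ge1$ is the ratio of the stretched to the coiled friction
coefficient. It starts to grow at the extension $a=L/\zeta$. With
$w_0=1/(2\tau)$, we have for $r\le3/4$
\begin{equation}\label{eq:w}
|w-w_0|\le Cw_0R/a,\qquad w\le Cw_0a/R .
\end{equation}
Throughout, $c$ and $C$ denote positive constants that are independent
of~$b$. As $b\to\infty$, the symbols $\ll$, $\simeq$, and $\asymp$ mean
that a ratio tends to zero, tends to one, and stays between $c$ and~$C$.

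The velocity gradient is
$\bm\kappa(t)=\bm K(\xi(t))+\bm\kappa_w(t)$. Here $\xi$ is a smooth
nondegenerate diffusion on a compact connected manifold, possibly a single
point, and $\bm K$ is smooth and traceless. The term $\bm\kappa_w$ is an
independent Batchelor--Kraichnan gradient with Lyapunov exponent
$\lambda_w\ge0$. It adds
$\lambda_w[(d+1)R^2\delta_{ij}-2R_iR_j]\partial_i\partial_j/[d(d-1)]$
to the generator. If $\lambda_w>0$, nothing more is assumed; elongation or
shear with arbitrarily weak noise is thus included. If $\lambda_w=0$, we
assume that $\bm K$ takes all sufficiently small traceless values, and that
at each point its derivatives of all orders span the traceless matrices.
An example is a linear function of Brownian motions on two spheres of
sufficiently high dimension. This is a bounded version of the flow of Brunk
\textit{et al.}~\cite{BKL}, with the same correlation functions.

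For a line element $\bm\ell$, let
$\Lambda(q)=\lim_{t\to\infty}t^{-1}\ln\langle|\bm\ell(t)|^q\rangle$,
$\lambda=\Lambda'(0)$, $\Delta=\Lambda''(0)$, and $\Wi=\lambda\tau$. For
$\Wi<1/2$, let $\alpha$ be the positive root of
$\Lambda(\alpha)=\alpha/(2\tau)$~\cite{BFL}. It exists for all such $\Wi$
if $\lambda_w>0$, and in an interval below $1/2$ otherwise. Let
$S_t(X,\cdot)$ be the transition probability of $X=(\xi,\bm R)$ and
$\|\cdot\|$ the total variation distance. We define
\begin{equation}\label{eq:trel}
\frac1{\trel}=-\lim_{t\to\infty}\frac1t\ln\sup_{X,X'}
\|S_t(X,\cdot)-S_t(X',\cdot)\| .
\end{equation}
Thus $e^{-t/\trel}$ is the spectral radius of $S_t$ on bounded functions
modulo constants. In the regimes below, the slowest mode will be seen to
contribute to the distribution of~$r$, so $\trel$ is the time studied in
Ref.~\cite{CPV}. We prove the following four statements.

(i) Fix $\Wi<1/2$ such that $\alpha$ exists. If $\zeta^d\gg\ln b$ and
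$a^\alpha\gg\ln b$, then
\begin{equation}\label{eq:main}
\lambda\trel\asymp\min\big[\zeta^{d},\,(\sqrt b/\zeta)^{\alpha}\big].
\end{equation}
There is hysteresis: for $\lambda^{-1}\ll t\ll\trel$, initially coiled and
initially stretched polymers stay close to two distributions with disjoint
supports. The stationary state is the coiled one if $a^\alpha\gg\zeta^d$,
and the stretched one if $a^\alpha\ll\zeta^d$.

(ii) There is a constant $c_0>0$, depending only on the flow and the force
law, with the following property. If
$\Wi\,(1+\lambda_w\ln b/\lambda)\le c_0$, $a^2\gg\ln b$, and
$(\zeta\Wi)^d\gg\ln b$, then the same hysteresis occurs and
\begin{equation}\label{eq:weak}
\lambda\trel\asymp(\zeta\,\Wi)^d .
\end{equation}

(iii) For all $\Wi$, $\zeta$, and initial states, the mean time to recoil
to $R\le R_1$ is at most $Cb^{d/2}/\lambda$. The constants $R_1$ and $C$
depend only on the flow.

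(iv) If $\zeta$ and $x=(\lambda-w_0)\ln b/(2\Delta)$ are fixed, then
\begin{equation}\label{eq:lor}
\trel\simeq\frac{(\ln b)^2}{2\Delta\,(\pi^2+x^2)} .
\end{equation}

For $\zeta=b^{\theta/2}$ with $0<\theta<1$, statement~(i) gives a
discontinuous transition at $\Wi=\lambda q/[2\Lambda(q)]<1/2$, where
$q=d\theta/(1-\theta)$. For a slender molecule in three dimensions, the
friction coefficients of Ref.~\cite{CPV} give $\zeta\asymp\sqrt b/\ln b$ at
fixed monomer size. Statement~(ii) then yields
$\lambda\trel\asymp b^{3/2}/(\ln b)^6$ at $\Wi=c/\ln b$. If $\lambda_w=0$,
it yields $\lambda\trel\asymp b^{3/2}/(\ln b)^3$ at any small
fixed~$\Wi$. By~(iii), no hysteresis can last for a larger power of~$b$.

We begin with the Batchelor--Kraichnan flow, $\bm K=0$, where the prefactor
in Eq.~\eqref{eq:main} can also be computed. Here
$\Lambda(q)=\lambda q(q+d)/d$, so that $\alpha=\beta-d$ with
$\beta=d/(2\Wi)$. The extension is a reversible diffusion~\cite{CPV} with
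diffusivity $D_2=\lambda R^2/d+1/(2\tau\nu)$ and stationary weight
\[
m=R^{d-1}\exp\Big[-\int_0^R\frac{fR'\,dR'}{1+\nu R'^2/\beta}\Big].
\]
Replacing $f$ by one changes the exponent by $O(\ln\zeta/\zeta)$, and the
remaining integral is
$(\beta/2)\ln(1+R^2/\beta)-\beta\ln\nu+O(1/a)$. Under the hypotheses
of~(i), and uniformly for $r$ away from one, we therefore have
\[
m\simeq R^{d-1}(1+R^2/\beta)^{-\beta/2}(1+R/a)^{\beta}.
\]
Let $m_<(R)$ and $m_>(R)$ be the integrals of $m$ below and above~$R$.
Since $m/R^{d-1}$ is decreasing, dominated convergence gives, in terms of
Euler's function~$B$,
\begin{align*}
m_c&\equiv m_<(a)\simeq\tfrac12\beta^{d/2}B(d/2,\alpha/2),\\
m_s&\equiv m_>(a)\simeq\beta^{\beta/2}a^{-\alpha}\zeta^d/d,\\
I&\equiv\int_1^{L/2}\frac{dR}{mD_2}
\simeq\frac d\lambda\,\beta^{-\beta/2}a^\alpha B(\alpha,d).
\end{align*}

The relaxation time is the supremum of
$\mathrm{Var}(g)/\langle D_2g'^2\rangle$. Take $g'=1/(mD_2)$ on
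$[\eta a,a/\eta]$ and zero elsewhere, and let $\eta\to0$ last. This bounds
$\trel$ from below by $[1-o(1)]\,Im_cm_s/(m_c+m_s)$. Conversely, the
Cauchy--Schwarz inequality gives
\[
\trel\le\int_0^L\frac{m_<m_>\,dR}{(m_c+m_s)\,mD_2}.
\]
For $1\le R\le a$ we have $m_<\le m_c$ and $m_>\le m_s+CR^{-\alpha}$. For
$a\le R\le L/2$ we have $m_>\le m_s$ and $m_<\le m_c+Ca^{-\beta}R^d$. The
extra terms contribute $O(\ln b)$ and the two end intervals $O(1)$, so the
bounds agree:
\begin{equation}\label{eq:bk}
\frac1{\lambda\trel}\simeq\frac1{B(\alpha,d)}
\Big[\zeta^{-d}+\frac{2\beta^{\alpha/2}\,a^{-\alpha}}
{d\,B(d/2,\alpha/2)}\Big].
\end{equation}
For $\zeta=b^{\theta/2}$ the transition occurs at $\Wi=(1-\theta)/2$. The
barrier grows only as $\ln\zeta$, which is consistent with its being
inconspicuous for the molecule with $\zeta\approx7$ examined in
Ref.~\cite{CPV}.

In a general flow the extension is neither Markovian nor reversible, and a
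different method is needed. Let $\cL$ be the backward generator of~$X$, and
$\cL_0$ that of a line element. We write $\rho=\ln R$ and
$z=(\xi,\bm R/R)$. Two properties of the flow will be used.

The first is \emph{steering}. A line element can be held still, or led
slowly along any smooth path avoiding the origin, while $\xi$ is brought to
any final value. For $\lambda_w>0$ the white noise supplies the required
gradient. For $\lambda_w=0$, $\xi$ can follow any path and $\bm K$ takes
all small values. By the support theorem~\cite{SV}, every neighborhood of
such a motion has positive probability, uniformly over compact sets of
initial states.

The second is \emph{smoothing}. H\"ormander's condition holds uniformly in
the variables $(z,\rho)$. Indeed, $\cL$ is elliptic if $\lambda_w>0$.
Otherwise, repeated brackets of the drift with the noise acting on $\xi$
produce the fields $(\partial^k\bm K)\cdot\bm R$, whatever the elastic
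force. Where $1\le R\le3L/4$ and $w$ is bounded, the coefficients have
bounded derivatives. After they are frozen outside a fixed neighborhood,
the Kusuoka--Stroock estimate $|\nabla S_tg|\le C_t\sup|g|$ applies, with
$C_t$ depending only on these uniform bounds~\cite{KS}. Choose $t$ so short
that the neighborhood is left with probability below $1/8$. The laws issued
from two sufficiently close states are then at distance at most~$1/2$.

It follows that $R^{-q}\cL_0R^q$ generates an irreducible semigroup with a
smooth kernel on the compact space of~$z$. Its leading eigenvalue is
$\Lambda(q)$. It is simple and analytic in~$q$, with a smooth positive
eigenfunction $\phi_q=1+q\psi_1+q^2\psi_2+\cdots$~\cite{AO,BS}. The angular
average of $|\bm W\cdot\bm n|^{-d}$ equals one whenever $\det\bm W=1$, so
$\Lambda(-d)=0$~\cite{Zel}. By steering, $k$ successive doublings of the
length have probability at least~$c^k$, so $\Lambda(q)>0$ for large~$q$.
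Being convex and analytic, $\Lambda$ is thus strictly convex. It is
negative exactly on $(-d,0)$, and $\lambda>0$. Moreover $\Delta>0$, because
$\Delta$ is the mean rate of quadratic variation of the martingale
$\rho+\psi_1-\lambda t$, whose vanishing would make $\Lambda$ linear. From
now on we set $\lambda=1$, so that $\tau=\Wi$.

Let $e_q=R^q\phi_q(z)$. Since $f\ge1$ and $R\,\partial_R\nu\le\nu$, we have
for $R\ge1$, uniformly in $\tau$, $\zeta$, and~$b$,
\begin{equation}\label{eq:eq}
\begin{split}
\cL e_q&=[\Lambda(q)-qw+O(w/R^2)]\,e_q,\\
\cL(\rho+\psi_1)&=1-w+O(w/R^2).
\end{split}
\end{equation}
Hitting probabilities and mean hitting times follow from Dynkin's formula
applied to combinations of these functions. We denote by $R_1$ a constant
large enough for the terms $O(w/R^2)$ to be absorbed when $R\ge R_1$.

Consider first $u=r^{-d}\phi_{-d}-\epsilon r^{-1}\phi_{-1}$, with
$\epsilon$ small. For $R\ge R_1$, the terms of $\cL u$ proportional to $w$
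have a positive sum. The remaining term is
$\epsilon|\Lambda(-1)|r^{-1}\phi_{-1}$, so $\cL u\ge c$. Also,
$0<u\le Cr^{-d}$, and $u$ decreases with~$r$, so reflection at $R=L$ can
only increase it. The mean time to descend to any $R'\ge R_1$ is therefore
at most
\begin{equation}\label{eq:down}
C\,(L/R')^d .
\end{equation}
This proves~(iii).

Two elementary devices complete the preparation. The first extends a test
function into a boundary layer, $R\le M$ or $R\ge L/M$, when $\tau$ is
bounded above and below. On any such layer there is a function $0\le v\le1$
with $\cL v\ge c_M>0$. It is a multiple of $e^{kR^2}$, with $k$ large, in
the first case and of $u$ in the second. Suppose that a function $H$,
defined outside a layer, rises by at least three across an adjacent strip,
uniformly in~$z$. Take $v$ on the layer and the strip together, and shift
it by a constant so that it lies above $H$ on the inner edge of the strip
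and below $H$ on the outer edge. Use $v$ in the layer, $\max(v,H)$ in the
strip, and $H$ beyond. In Dynkin's inequality, this \emph{glued} function
has generator at least $c_M$ in the layer and at least
$\min(c_M,\inf\cL H)$ elsewhere.

The second device concerns an operator $F$ of rank one, with norm at most
$C$ and eigenvalue $\mu\ge c$. Its resolvent at $\omega$ is
$1/\omega+F/[\omega(\omega-\mu)]$. An operator within $\epsilon$ of $F$
therefore has a simple eigenvalue $\mu+O(\epsilon)$, with left and right
eigenvectors close to those of~$F$. The rest of its spectrum is
$O(\epsilon)$.

We now prove (i) and~(ii). Set $R_*=a/\tau$ and
$T_s=(L/R_*)^d=(\zeta\tau)^d$. Write $A_M=\{R\le M\}$,
$B_M=\{R\ge L/M\}$, $A=A_{R_1}$, and $B=B_2$. The \emph{stretched well} is
the region $R>R_*/\eta$, with $\eta$ a small constant. There
$w\le CR_*/R$ for $r\le3/4$. Since $\Lambda(-d)=0$ and $\Lambda(-d-1)>0$,
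Eq.~\eqref{eq:eq} shows that
\[
H_s=e_{-d}-C_1R_*\,e_{-d-1}
\]
satisfies $\cL H_s\le0$ and $H_s\asymp R^{-d}$, if $C_1$ is taken large and
then $\eta$ small. Cut $H_s$ off smoothly between $r=1/2$ and $r=3/4$, after
which $\cL H_s\le CL^{-d}$. A polymer starting in $B_M$ thus leaves the well
before time $t$ with probability at most $C_M(1+t)/T_s$. With the same
cutoff, $V=Le_{-1}$ obeys $\cL V\le C-cV$ in the well.

In case~(i) the \emph{coiled well} is $R<\eta R_*$, and we set
$T_c=a^\alpha$ and $s=\max(\alpha/2,\alpha-1)$. The function
$\Lambda(q)-qw_0$ is negative at $s$, zero at $\alpha$, and positive at
$\alpha+1$. For $R_1\le R\le\eta R_*$, Eqs.~\eqref{eq:w} and~\eqref{eq:eq}
give
\begin{gather*}
\cL e_s\le-cR^s,\qquad \cL e_{\alpha+1}\ge cR^{\alpha+1},\\
|\cL e_\alpha|\le C(R/a+R^{-2})R^\alpha .
\end{gather*}
Hence $H_c=e_\alpha+C_1(e_s-e_{\alpha+1}/a)$ satisfies $\cL H_c\le0$ and
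$H_c\asymp R^\alpha$. After a cutoff below $R_1$ we have $\cL H_c\le C$. A
polymer starting in $A_M$ thus leaves the well before time $t$ with
probability at most $C_M(1+t)/T_c$. With the same cutoff, $V=e_s$ obeys
$\cL V\le C-cV$.

In case~(ii) we take $R<a$ as the coiled well, so that $\nu\le2$ in it. For
$q\ge2$,
\[
\frac{\cL R^q}{qR^q}\le\sup|\bm K|+\lambda_w\Big(1+\frac qd\Big)
-\frac1{2\tau\nu}\Big(1-\frac{q+d}{R^2}\Big).
\]
If $q\le d\ln b$ and $c_0$ is small, the first two terms add up to less
than $1/(16\tau)$. Treating separately the regions where $R^2$ is larger
and smaller than $2(q+d)$, we obtain
\begin{equation}\label{eq:Rq}
\cL R^q\le\frac q\tau\Big[(2q+2d)^{q/2}-\frac{R^q}{16}\Big].
\end{equation}
This holds for every path of~$\xi$. Take $q=d\ln b$ and recall that
$a^2\gg\ln b$. The probability of leaving the well from $A_M$ before time
$t$ is then at most $(1+qt/\tau)b^{-d}$. This is the same bound as before,
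now with $T_c=\tau b^d/\ln b\gg T_s$. The choice $q=2$ gives the function
$V=R^2$. In each well, therefore,
$\langle V(t)\rangle\le e^{-ct}V(0)+C$ when the paths that have left the
well are discarded.

Next we estimate the times $t_A$ and $t_B$ needed to reach $A$ and~$B$. Fix
$\eta'$ much smaller than~$\eta$. Since $\cL e_{-d-1}\ge cR^{-d-1}$, the
zone $\eta'R_*<R<R_*/\eta'$ is left in a bounded mean time. From above this
zone, $H_s$ shows that the polymer reaches $B$ before $R_*/\eta$ with
probability at least~$1/2$. From below, $e_s$ shows likewise that it reaches
$A$ before~$\eta R_*$. In case~(ii) we use $e_1$ instead, since
$w\ge1/[2(\tau+\eta)]$ is large for $R\le\eta R_*$. Each attempt lasts at
most $C\ln b$ on average, because $\cL(\rho+\psi_1)\ge c$ on the stretched
side and $\cL(\rho+\psi_1)\le-c$ on the coiled side. Repeating the
attempts, and using Eq.~\eqref{eq:down}, we find for every initial state
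\begin{equation}\label{eq:hit}
\langle\min(t_A,t_B)\rangle\le C\ln b,\qquad
\langle t_A\rangle\le CT_s .
\end{equation}
In case~(i) we also have $\langle t_B\rangle\le CT_c$. Indeed, $w\le w_0$
for $R\le R_*/\eta'$, and there
\begin{align*}
\cL(e_\alpha-e_s)={}&(w_0-w)(\alpha e_\alpha-se_s)\\
&+|\Lambda(s)-sw_0|\,e_s+O(R^{\alpha-2})\ge c
\end{align*}
if $R\ge R_1$. Gluing extends this inequality down to $R=0$. The level
$R_*/\eta'$ is thus reached in a mean time at most $Ca^\alpha$, after which
we repeat attempts as before.

We also need mixing inside the wells. We claim that the laws issued from
two states of $A_M$, or from two states of $B_M$, overlap by at least
$c_M>0$ after a bounded time, counting only paths that stay in the well.

For $A_M$, condition on the path of~$\xi$. On a fixed ball and on the time
scale $\tau$, the equation for $\Psi$ is uniformly parabolic, in divergence
form, and has a bounded drift. Aronson's estimate~\cite{Ar} then bounds the
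density from below on the unit ball after a time~$\tau$. In case~(ii),
Eq.~\eqref{eq:Rq} first confines the polymer to a fixed ball at time
$1-\tau$, with probability at least~$1/2$. The claim follows because the
transition density of $\xi$ at a fixed time is also bounded from below.

For $B_M$, the thermal noise tends to zero whenever $r$ is bounded away
from zero, and so does $w$ if in addition $r\le3/4$. Closer to the wall, the
force can only decrease $\rho$ and does not act on~$z$. Steering a line
element to a quarter of its length therefore brings the polymer into a
fixed annulus $c_M\le r\le1/2$. There it follows the line element. We steer
it close to a fixed state, and smoothing proves the claim.

Now restart the process from a state with $V=0$ whenever it leaves its
well. Harris's theorem~\cite{HMS} states that the bound on
$\langle V(t)\rangle$, together with the overlap on sublevel sets of~$V$,
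implies exponential convergence to a stationary law. The constants depend
only on those in the two hypotheses. Call the resulting laws $\pi_c$
and~$\pi_s$. They have disjoint supports, and $V$ has a bounded mean under
each. Adding the probability of leaving the well, we obtain for $X\in A_M$
\begin{equation}\label{eq:qs}
\|S_t(X,\cdot)-\pi_c\|\le C_M\big[e^{-ct}+(1+t)/T_c\big].
\end{equation}
The same holds for $X\in B_M$ with $\pi_s$ and~$T_s$.

Let $T=\min(T_c,T_s)\gg\ln b$, let $t=\epsilon T$ with $\epsilon$ small,
and let $p(X)$ be the probability that $t_A<t_B$. By Eq.~\eqref{eq:hit},
the polymer reaches $A$ or $B$ before $t/2$ with probability $1-o(1)$.
Equation~\eqref{eq:qs} then gives, for all~$X$,
\[
\|S_t(X,\cdot)-p\,\pi_c-(1-p)\,\pi_s\|\le C\epsilon+o(1).
\]
Modulo constants, $S_t$ is thus within $O(\epsilon)$ of the rank-one
operator $g\mapsto[\pi_c(g)-\pi_s(g)]\,p$. Apply this twice, starting
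from~$A$, and compare with Eq.~\eqref{eq:qs} at time~$2t$. Since the
supports are disjoint, $\pi_c(p)=1-O(\epsilon)$, and similarly
$\pi_s(p)=O(\epsilon)$. Hence $S_t$ has an eigenvalue $1-O(\epsilon)$
modulo constants, and $\trel\ge cT$. The left eigenvector is close to
$\pi_c-\pi_s$, so this mode contributes to the distribution of~$r$.

For the converse, suppose that $T=T_s$; otherwise exchange the two wells.
Choose $M\ge R_1$ such that $\pi_c(A_M)\ge3/4$, and then $\epsilon$ small.
By Eq.~\eqref{eq:qs}, a polymer in $A_M$ is again in $A_M$, with
probability at least $1/2$, after any time between $\epsilon T$ and
$2\epsilon T$. By Eq.~\eqref{eq:hit}, every polymer reaches $A$ before
$C_2T$ with probability at least~$1/2$. It is therefore in $A_M$ at time
$(C_2+1)T$ with probability at least~$c$. The overlap on $A_M$ makes the
supremum in Eq.~\eqref{eq:trel} smaller than $1-c$ a bounded time later.
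This supremum is submultiplicative, so $\trel\le CT$.

We have proved Eqs.~\eqref{eq:main} and~\eqref{eq:weak}, and
Eq.~\eqref{eq:qs} is the stated hysteresis. Finally, if $T_s\ll t\ll T_c$,
every initial state is carried close to $\pi_c$ at time~$t$, so the
stationary law is close to~$\pi_c$. The opposite case is identical. This
completes (i) and~(ii).

It remains to prove~(iv). The factor $(\ln b)^2$ comes from diffusion of
$\rho$ over a long interval. A similar mechanism gives the
inverse-square-logarithmic correction to the decay rate of a passive
scalar~\cite{HV}. Put $h=\ln L$ and $y=\max(\rho,0)/h$, and call
$\delta=\min(\rho,h-\rho)$ the depth. For $\delta\ge1$, the coefficients of
$\cL$ differ by $O(e^{-\delta})$ from those of $\cL_0-w_0\partial_\rho$. To
a smooth function $G(y)$ we associate
$\hat G=G+h^{-1}G'\psi_1+h^{-2}G''\psi_2$. Expand the identity
$(\cL_0-w_0\partial_\rho)e_q=[\Lambda(q)-qw_0]e_q$ to second order in~$q$.
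Since $\lambda-w_0=x\Delta/h$, this gives
\begin{equation}\label{eq:hom}
h^2(\cL_0-w_0\partial_\rho)\hat G=\mathcal QG+O(1/h),
\end{equation}
where $\mathcal Q=\Delta(x\,\partial_y+\frac12\partial_y^2)$. With
reflecting conditions on $[0,1]$, the nonzero eigenvalues of $-\mathcal Q$
are $\mu_k=\Delta(x^2+k^2\pi^2)/2$, with $k\ge1$. We denote by $G_k$ the
eigenfunctions, which are orthonormal for the weight~$e^{2xy}$.

The boundary layers do not trap the polymer. To see this, take $G=y(1-y)$
and $H=h\hat G+C_1(e_{-1}+e_1/L)$. By Eq.~\eqref{eq:hom},
$\cL(h\hat G)\ge-C/h-Ce^{-\delta}$. Strict convexity gives
$\Lambda(\pm1)>\pm\lambda$, so $\cL(e_{-1}+e_1/L)\ge ce^{-\delta}$ for
$\delta\ge M$ and $M$ large. For large $C_1$ we thus have $\cL H\ge-C/h$
there. Near both ends $H=\delta+O(1)$, so $H$ can be glued in both layers.
Since $|H|\le Ch$, the mean time spent at depth $\delta\le M$ before time
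$\sigma h^2$ is at most $C_M(1+\sigma)h$.

Now take $G=G_k$. Because $G_k'$ vanishes at both ends, the derivatives of
$\hat G_k$ with respect to $\rho$ and $z$ are $O[(1+\delta)/h^2]$. We can
also make $\hat G_k$ constant at depths $\delta\le1$ by a change of
order~$h^{-2}$. Then
\[
|h^2\cL\hat G_k+\mu_kG_k|\le C/h+Ce^{-\max(\delta,0)/2}.
\]
By the occupation bound, the right-hand side has a vanishing time average
on the scale~$h^2$. Hence
$\langle G_k(y(\sigma h^2))\rangle=e^{-\mu_k\sigma}G_k(y(0))+o(1)$,
uniformly in the initial state. Together with the constants, the $G_k$ span
a dense subspace of $C[0,1]$. The semigroups therefore converge to
$e^{\sigma\mathcal Q}$, and consequently the paths of $y$ converge in law to
reflected Brownian motion with drift~\cite{EK}.

To deduce the convergence of $\trel$, we need convergence in norm. Let
$\gamma(\sigma)$ be the largest distance between the laws at time
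$\sigma h^2$ issued from two states with $|y-y'|\le\epsilon$, in the upper
limit $b\to\infty$ followed by $\epsilon\to0$. Two independent reflected
Brownian motions issued from one point cross in the interior at arbitrarily
small times. With probability tending to one, two independent polymers thus
reach the same~$\rho$, at a depth larger than~$\sqrt h$, before any
prescribed time $\sigma'h^2$. There $w\to w_0$ and the thermal noise
vanishes. Steering and smoothing then couple them within a bounded time,
with probability at least~$c$. If the attempt fails, their values of $y$
still differ by $o(1)$ in probability. Therefore
$\gamma(\sigma+2\sigma')\le(1-c)\gamma(\sigma)$ for all
$\sigma,\sigma'>0$, and iteration gives $\gamma=0$.

Fix a fine grid in~$y$ and choose one state above each node. Let $\Pi g$ be
the piecewise linear interpolation of the values of $S_{h^2}g$ at these
states. Since $\gamma=0$, the function $S_{h^2}g$ is close to $\Pi g$,
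uniformly over $\sup|g|\le1$. The range of $\Pi$ is finite dimensional, so
$S_{(k+1)h^2}$ is close in norm to $e^{k\mathcal Q}\Pi$. Take first $k$
large, then the grid fine, and then $b$ large. Modulo constants,
$e^{k\mu_1}S_{(k+1)h^2}$ becomes arbitrarily close to the rank-one operator
$g\mapsto(G_1,\Pi g)\,G_1$, whose eigenvalue tends to~$e^{-\mu_1}$. It
follows that $h^2/\trel\to\mu_1$, which is Eq.~\eqref{eq:lor}. The slow
mode is close to $G_1(y)$ and again contributes to the distribution of~$r$.
For the Batchelor--Kraichnan flow $\Delta=2\lambda/d$, and the height of
the peak is $d\,\tau(\ln b)^2/(2\pi^2)$.

In summary, long polymers in an incompressible random flow slow down in two
distinct ways. At fixed drag ratio, the logarithm of the extension diffuses
between its two limits, and the relaxation time grows as $(\ln b)^2$. When
the drag ratio is large, the coiled and the stretched state become
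metastable and hysteresis sets in. The lifetime of the coil depends on the
flow through the exponent~$\alpha$. The lifetime of the stretched state has
the exponent~$d$, whatever the correlation time or the anisotropy of the
flow. These laws are asymptotic and do not alter the values computed in
Ref.~\cite{CPV} for specific molecules. They have been proved for a
dumbbell with a linear drag law and for gradients whose correlated part is
bounded. The $\zeta^d$ law could be tested beyond these assumptions by
measuring, as in Ref.~\cite{GVPP}, the persistence times of long chains in
turbulence.

\end{document}
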